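\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sinc}{sinc}

\title[The flow version of the Lonely Runner Conjecture]{Proving the Flow Version of the Lonely Runner Conjecture for Many Runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

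\begin{abstract}
Let $M$ be a totally unimodular matrix. A nowhere-zero flow of $M$ is a solution of $Mx=0$ with no zero entry. Bienia, Goddyn, Gvozdjak, Seb\H{o}, and Tarsi (1998) conjectured that if some nowhere-zero flow takes at most $k$ absolute values, then another one satisfies
$$|x_e|\in\{1,\ldots,k\}\quad\text{for every } e.$$
This would follow from the Lonely Runner Conjecture. We prove it unconditionally for all sufficiently large $k$. We also show that $\{1,\ldots,k\}$ can be shortened by a constant factor unless almost all of the original values form a progression $a,2a,\ldots,na$.
\end{abstract}

\maketitle

\section{Introduction}

The Lonely Runner Conjecture arose from work of Wills \cite{wills} on Diophantine approximation and of Cusick \cite{cusick} on view obstruction. Place $k$ runners at the origin of a circular track of length one. The conjecture predicts a moment at which all of them are far from the origin. Write $\norm{x}$ for the distance from $x$ to $\Z$.

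\begin{conj}[Wills, Cusick]\label{lrc}
For every set $D$ of $k$ positive speeds, there is a real $t$ such that $\norm{td}\ge 1/(k+1)$ for all $d\in D$.
\end{conj}

The conjecture received its name in a paper about flows \cite{bienia}. A matrix $M$ is \emph{totally unimodular} if all its minors lie in $\{0,\pm1\}$; these are the matrices that represent regular matroids. A \emph{flow} of $M$ is a real vector $x$ with $Mx=0$, and its \emph{values} are the numbers $|x_e|$. It is \emph{nowhere-zero} if $0$ is not a value, and it is a \emph{nowhere-zero $q$-flow} if its values lie in $\{1,\ldots,q-1\}$. Bienia, Goddyn, Gvozdjak, Seb\H{o}, and Tarsi observed that Conjecture \ref{lrc}, applied to the values of a flow, implies the following statement.

\begin{conj}[Bienia, Goddyn, Gvozdjak, Seb\H{o}, and Tarsi \cite{bienia}]\label{flowconj}
If a totally unimodular matrix has a nowhere-zero flow with at most $k$ distinct values, then it has a nowhere-zero $(k+1)$-flow.
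\end{conj}

The number $k+1$ cannot be lowered. Indeed, the potential differences on the edges of $K_{k+1}$ are the flows of a totally unimodular matrix. The potentials $0,\ldots,k$ give $k$ values, while a nowhere-zero $k$-flow would give a proper $k$-coloring of $K_{k+1}$.

The survey of Perarnau and Serra \cite{survey} lists Conjecture \ref{flowconj} as an open weak version of Conjecture \ref{lrc}. We know of the following progress.

\begin{itemize}
\item It holds for flows in graphs \cite{bienia}, by the first cases of Conjecture \ref{lrc} and Seymour's $6$-flow theorem. For potential differences in graphs, it follows from greedy coloring.
\item It holds wherever Conjecture \ref{lrc} is known. This covers $k\le 6$ \cite{barajas} and, with computer assistance, $k\le14$ \cite{rosenfeld,st,allikvere}. For large $k$, it covers integer values up to $(2+\eps)k$ \cite{peng}.
\item For arbitrary values and large $k$, Conjecture \ref{lrc} is known with $0.561/k$ in place of $1/(k+1)$; see the account in \cite{peng}. This gives a nowhere-zero $q$-flow with $q$ about $1.79k$.
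\end{itemize}

We prove Conjecture \ref{flowconj} for all but finitely many $k$. Our threshold is not explicit, and the cases between $k=15$ and that threshold remain open.

\section{Main Results}

\begin{theorem}\label{main}
There is a constant $k_0$ such that Conjecture \ref{flowconj} holds for every $k\ge k_0$.
\end{theorem}

The proof has three steps. For a finite set $D$ of positive integers, the \emph{distance graph} $G(D)$ has vertex set $\Z$, and it joins two integers when their distance lies in $D$. Let $\chi(D)$ be its chromatic number. In Section \ref{sec:flows}, we use Seymour's decomposition of regular matroids to turn colorings into flows.

\begin{theorem}\label{transfer}
If a totally unimodular matrix has a flow with values in $D$, then it has a nowhere-zero $q$-flow for $q=\max(11,\chi(D)+2)$.
\end{theorem}

This suffices when $\chi(D)\le k-1$. In Section \ref{sec:ap}, we find a lonely time when $D$ is nearly a progression.

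\begin{theorem}\label{nearap}
There is a constant $\sigma>0$ such that, for large $k$, Conjecture \ref{lrc} holds for every set of $k$ positive integers that contains $\{a,2a,\ldots,na\}$ for some $a$ and some $n\ge(1-\sigma)k$.
\end{theorem}

In Section \ref{sec:chi}, we show that these two cases cover everything.

\begin{theorem}\label{stability}
For every $\sigma>0$ there is an $\eps>0$ such that the following holds for large $k$. If $|D|=k$ and $\chi(D)\ge(1-\eps)k$, then $D$ contains $\{a,2a,\ldots,na\}$ for some $a$ and some $n\ge(1-\sigma)k$.
\end{theorem}

The sets with $\chi(D)=|D|+1$ were determined for $|D|=3$ by Zhu \cite{zhu} and for $|D|=4$ by Barajas and Serra \cite{barajas4}. Theorem \ref{stability} resembles Reed's bound in terms of the maximum degree and the clique number \cite{reed}. That bound does not help here, since $G(D)$ has degree $2k$.

Theorems \ref{transfer} and \ref{stability} also show that the conjectured bound is far from the truth for all other sets of values.

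\begin{cor}
For every $\sigma>0$ there is an $\eps>0$ such that the following holds for large $k$. Suppose that a totally unimodular matrix has a nowhere-zero integer flow with $k$ values, which include no progression $a,2a,\ldots,na$ with $n\ge(1-\sigma)k$. Then it has a nowhere-zero $\floor{(1-\eps)k}$-flow.
\end{cor}

\section{Preliminaries}

This section collects standard material and deduces Theorem \ref{main} from the three steps above.

\subsection{Rounding flows}

\begin{lemma}[See \cite{bienia}]\label{round}
Let $q\ge2$ be an integer. If a totally unimodular matrix has a flow $y$ with $\norm{y_e}\ge1/q$ for all $e$, then it has a nowhere-zero $q$-flow.
\end{lemma}

\begin{proof}
By the Hoffman--Kruskal theorem \cite[Chapter 19]{schrijver}, the entries of any flow can be rounded up or down so that the result is an integer flow. Round $y$ to $z$. The flow $q(y-z)$ has values in $[1,q-1]$, and we round it again.
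\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equations $Mx=0$, together with the relations $x_e=\pm x_{e'}$ satisfied by the given flow, define a rational subspace. Choosing a nearby rational point and clearing denominators, we may assume that the values lie in a set $D$ of $k$ positive integers. Take $\sigma$ from Theorem \ref{nearap} and $\eps$ from Theorem \ref{stability}. If $\chi(D)<(1-\eps)k$, we apply Theorem \ref{transfer}. Otherwise Theorem \ref{nearap} provides a lonely time $t$, and we apply Lemma \ref{round} to $tx$.
\end{proof}

\subsection{Unimodular systems}

\begin{define}
A \emph{unimodular system} is a finite set $U$ of nonzero real vectors, considered up to sign, in which every maximal linearly independent subset generates the whole group $\Z U$. A \emph{triangle} is a subset $\{u,v,u+v\}$. A \emph{joint} is a subset that is empty, a single vector, or a triangle.
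\end{define}

A line contains at most one vector of $U$. A plane contains at most three, and three such vectors form a triangle. Modulo the span of a subset of $U$, the nonzero images again form a unimodular system. The matroids of these systems are the simple regular matroids, and the matroid determines the system up to linear isomorphism \cite{oxley}.

\begin{theorem}[Seymour \cite{seymour80}]\label{decomp}
Suppose that the matroid of $U$ is not graphic, cographic, or the ten-element matroid $R_{10}$. Then there are unimodular systems $U_1,U_2$ of smaller rank such that $U\subseteq U_1\cup U_2$, $\Z U=\Z U_1+\Z U_2$, and $U_1\cap U_2$ is a joint spanning $\mathbb{R}U_1\cap\mathbb{R}U_2$.
\end{theorem}

This is the decomposition into a $1$-, $2$-, or $3$-sum, with the two representations glued along their common elements; see \cite[Section 19.4]{schrijver}. The ranks drop because each side keeps at least $1$, $2$, or $4$ vectors of $U$, respectively, which is more than the span of the joint can hold.

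\begin{theorem}[Seymour \cite{seymour81}]\label{six}
Every bridgeless graph has a nowhere-zero $6$-flow.
\end{theorem}

\subsection{Sumsets}

We write $rX$ for the $r$-fold sumset of $X$. The \emph{energy} of $X$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $X$.

\begin{fact}[See \cite{taovu}]\label{sumsets}
Let $X,Y,Z$ be finite nonempty sets of integers.
\begin{enumerate}[label=(\roman*)]
\item (Ruzsa) We have $|X||Y-Z|\le|Y-X||X-Z|$. Also, $Y$ is covered by at most $|X+Y|/|X|$ translates of $X-X$.
\item (Pl\"unnecke, Ruzsa) If $|2X|\le C|X|$, then $|rX-sX|\le C^{r+s}|X|$.
\item (Balog, Szemer\'edi, Gowers) If $|X|\le k$ and $X$ has energy at least $\kappa k^3$, then some $X'\subseteq X$ has $|X'|\ge ck$ and $|2X'|\le k/c$, where $c=c(\kappa)>0$.
\end{enumerate}
\end{fact}

We also use the Lov\'asz Local Lemma and the bounded differences inequality in their usual forms \cite{alon}.

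\section{From colorings to flows}\label{sec:flows}

Goddyn and Hochst\"attler \cite{gh} glued nowhere-zero flows along Seymour's decomposition in their work on Hadwiger's conjecture. We take the same route. The first lemma says that only the zeros on a joint matter.

\begin{lemma}\label{pattern}
Let $T$ be a joint of $U$, let $R\subseteq U$, and let $\gamma\colon\Z T\to\Z/q\Z$ be a homomorphism. The number of extensions of $\gamma$ to $\Z U$ that vanish nowhere on $R$ depends on $\gamma$ only through its zeros in $T$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, it is enough to count the extensions that vanish on a given $X\subseteq R$. Pass to the quotient by the span of $X$, and let $r$ be its rank. If the image of $T$ has rank $0$, the count is $q^r$ when $\gamma=0$, and $0$ otherwise. If the image has the same rank $s$ as $T$, the count is $q^{r-s}$. In the remaining case, $T$ is a triangle whose image has rank $1$. Parallel vectors agree up to sign, so exactly one $u\in T$ has image zero. The count is then $q^{r-1}$ when $\gamma(u)=0$, and $0$ otherwise.
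\end{proof}

\begin{prop}\label{extend}
Let $q=\max(11,\chi(D)+2)$. Let $U$ be a unimodular system, let $x\colon\Z U\to\Z$ be a homomorphism, and put $R=\{u\in U:|x(u)|\in D\}$. For every joint $T$, every homomorphism $\gamma\colon\Z T\to\Z/q\Z$ with no zero in $T\cap R$ extends to a homomorphism on $\Z U$ with no zero in $R$.
\end{prop}

\begin{proof}
We induct on the rank. Suppose first that $U$ decomposes as in Theorem \ref{decomp}. Then $T$ lies in one of the two systems. Indeed, if two vectors of a triangle lie in $U_1$ and the third lies in $U_2$, then the third is in the span of the joint $U_1\cap U_2$, and hence belongs to it. Say $T\subseteq U_1$. We extend $\gamma$ to $\Z U_1$, restrict to $U_1\cap U_2$, and extend to $\Z U_2$, both times by induction with the same $x$. The two maps agree on $\Z U_1\cap\Z U_2=\Z(U_1\cap U_2)$, so they define the required extension.

Otherwise, let $Z$ be the set of zeros of $\gamma$ in $T$. This is a joint, so no other vector of $U$ lies in its span. By Lemma \ref{pattern}, we only need a homomorphism with no zero in $R$ whose set of zeros in $T$ is $Z$. There are three cases.

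\begin{itemize}
\item \emph{Graphic.} The vectors are the edges of a graph, and homomorphisms are potential differences. Applying a coloring of $G(D)$ to the potentials of $x$, we color the vertices with $\chi(D)$ colors so that no edge of $R$ is monochromatic. The edges of $Z$ divide the vertices of $T$ into at most three classes, none containing an edge of $R$. Give two of the classes (or the only one) new colors of their own. If there is a third class, it is a single vertex. Use the colors as potentials in $\Z/q\Z$.
\item \emph{Cographic.} Homomorphisms are the $\Z/q\Z$-flows of a graph. Deleting $Z$ from this graph leaves no bridge, because no other vector lies in the span of $Z$. Apply Theorem \ref{six} and reduce modulo $q$.
\item \emph{$R_{10}$.} Choose a uniformly random homomorphism vanishing on $Z$. Each of the at most ten other vectors is a zero with probability $1/q\le1/11$. \qedhere
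\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $L$ be the lattice of integer flows. The coordinate functionals on $L$ form a unimodular system $U$, which represents the dual matroid with parallel elements identified, and $\Z U=\operatorname{Hom}(L,\Z)$. The given flow is a homomorphism $x\colon \Z U\to\Z$ with $R=U$. Proposition \ref{extend} with $T=\emptyset$ gives an element of $L/qL$ with no zero coordinate. Lift it to $y\in L$ and apply Lemma \ref{round} to $y/q$.
\end{proof}

\section{Long progressions}\label{sec:ap}

We look for a lonely time near a fraction $N/Q$ with $n<Q\le k+1$. Rational times with a prescribed nearest runner are used in \cite{bp,peng}, and choosing $Q$ with $\varphi(Q)/Q$ large is an idea from \cite[Lemma 5.1]{peng}. The random choice of $N$ is a pre-jump in the sense of \cite{bienia}. Peng \cite{peng} also reports a stability theorem of Dumitru and Nacu, which may overlap with this section.

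\begin{proof}[Proof of Theorem \ref{nearap}]
Put $q=k+1$ and $\delta=1/q$, and call a speed $w$ \emph{safe} at time $t$ if $\norm{tw}\ge\delta$. After dividing by $a$, the speeds are $1,\ldots,n$ and a set $W$ of $K=k-n\le\sigma k$ positive rationals. Fix a large integer $m_0$, and then take $\sigma$ small.

The \emph{candidates} are the $K+1$ integers $Q\in(n,q]$, and we write $i_Q=q-Q$. A speed in $W$ is a \emph{small multiple} if it equals $mQ'$ for a candidate $Q'$ and an integer $m\le m_0$. As $\sigma$ is small, it is divisible by only one candidate. Let $W'$ be the rest of $W$, and let $U_0$ be the set of candidates dividing no small multiple. Then $|U_0|>|W'|$.

We choose uniformly, in turn, a candidate $Q$ from a set $U\subseteq U_0$, an integer $v$ from a set $V_Q\subseteq[1,n]$ of integers coprime to $Q$, a real $s\in[S_Q,2S_Q]$, and a residue $N$ modulo $aQ$ with $Nv\equiv-1\pmod Q$. Our time is
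$$t=\frac NQ+s.$$
The parameters will have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The speeds $1,\ldots,n$ and the small multiples are always safe.
\item If $w\in W$, $Q\in U$, and $wS_Q<\delta$, then $wi_Q\le n^2/4$ and $w\notin Q\Z$.
\item At most $\frac{10}9|U|$ speeds are non-integers, and $|V_Q|\ge100|W'|$ for all $Q\in U$.
\end{enumerate}
For (a), note that an integer $w\equiv rv\pmod Q$ with $0<r<Q$ is at position $-r/Q+ws$. It is therefore safe if $r/Q-ws\ge\delta$. In both cases below we have $ns\le\delta$ and $vs\le i_Q/(qQ)=1/Q-\delta$, so $1,\ldots,n$ are safe.

\textbf{Case 1:} $|W'|\ge\sqrt k$. The average of $(Q/\varphi(Q))^2$ over any interval in $[1,q]$ of length at least $k^{1/3}$ is bounded. This follows by expanding the square of the bound $Q/\varphi(Q)=O(\sum 1/e)$, where $e$ runs over the divisors of $Q$ below $k^{1/10}$. Summing over dyadic ranges of $i_Q$, we see that for $X\ge k^{1/3}$ only $O(X)$ candidates have $i_Q\varphi(Q)/Q<X$. Hence, for a small absolute $c>0$, the set
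$$U=\{Q\in U_0:i_Q\varphi(Q)/Q\ge c|U_0|\}$$
has at least $0.9|U_0|$ elements. Let $S_Q=\delta/(m_0n)$, and let $V_Q$ consist of the integers in $(i_Q,m_0i_Q/4]$ coprime to $Q\cdot m_0!$. By inclusion--exclusion and Mertens' theorem, $|V_Q|$ is at least an absolute constant times $|U_0|m_0/\log m_0$. This gives (c). Property (b) holds because $wS_Q<\delta$ means $w<m_0n$.

A small multiple $w=mQ'$ has $ws\le3\delta$, so it can be unsafe only if $m(Q'-Q)\equiv rv\pmod Q$ with $1\le r\le3$. Both sides are at most $m_0K$ in absolute value, so they are equal. Since $\gcd(m,v)=1$, we get $v\le Q'-Q\le i_Q$, which is false. This proves (a).

\textbf{Case 2:} $|W'|<\sqrt k$. Say that $w\in W$ \emph{blocks} $Q$ if $w\in Q\Z$ and $wi_Q<n^2$. A common multiple of candidates $Q<Q'$ is at least $QQ'/(Q'-Q)>n^2/i_Q$, so each speed blocks at most one candidate. Let $U$ be the set of unblocked candidates. Then $U\subseteq U_0$, and $|U|$ exceeds the number of non-integer speeds. Let $S_Q=4\delta i_Q/n^2$, and let $V_Q$ consist of the integers in $[k/20,k/10]$ coprime to $Q$. Then (b) holds, and so does (c), since $|V_Q|=k^{1-o(1)}$. A small multiple has $ws\le\delta$, so it can be unsafe only if it is congruent to $v$. This is impossible, because it is within $m_0K$ of a multiple of $Q$.

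It remains to treat $w\in W'$. Write $w=u/b$ in lowest terms. Given $Q,v,s$, the position $tw$ is uniform on a coset of $\frac1b\Z$ modulo $1$. Thus $w$ is unsafe with probability
\begin{equation}\label{unsafe}
\frac1b\,\#\{r\in\Z: rv\equiv u \bmod Q,\ |r-Qus|<b\delta Q\}.
\end{equation}

First consider $r\neq0$. Put $g=\gcd(u,Q)$ and $X=QuS_Q$. Each $r$ is a multiple of $g$ and occurs for at most $g$ values of $v$. The expected number of nonzero multiples of $g$ within distance $b$ of $Qus$ is at most $6b/g$. Indeed, if $X\le b$ they all lie in $(-b,3b)$. Otherwise they lie in $(0,3X)$, and each qualifies with probability at most $2b/X$. So these terms contribute at most $6/|V_Q|$ to the average of \eqref{unsafe}.

The term $r=0$ requires $Q\mid u$ and $wS_Q<\delta$. By (b), this forces $b\ge2$. If $Q$ is the least such member of $U$, then for all such $Q'\in U$ the distinct integers $u/Q'$ lie in $[u/q,u/Q]$. This interval has length $bwi_Q/(qQ)\le b/4$. So the term $r=0$ contributes at most $(1+b/4)/(b|U|)\le3/(4|U|)$.

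By (c), the expected number of unsafe speeds is at most $\frac6{100}+\frac34\cdot\frac{10}9<1$.
\end{proof}

\section{Large chromatic number}\label{sec:chi}

Suppose that Theorem \ref{stability} fails for some $\sigma$. Then there is a sequence of sets $D$, none containing the required progression, with $k=|D|\to\infty$ and
\begin{equation}\label{assume}
\chi(D)\ge(1-o(1))k.
\end{equation}
All sets in this section depend on the term of the sequence, while constants do not. Limits and the symbols $O$, $o$, $\Omega$ are taken along a fixed nonprincipal ultrafilter, and inequalities are asserted on a set of terms belonging to it. In particular, a quantity that is not $o(k)$ is $\Omega(k)$.

Write $D=\{d_1<\cdots<d_k\}$ and $A=D\cup\{0\}$. Independence refers to $G(D)$. The \emph{predecessors} of $u$ are the points of $u-D$. If each point of a finite set has at most $r$ predecessors in the set, then greedy coloring from left to right uses at most $r+1$ colors.

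The proof has three stages.
\begin{enumerate}[label=(\roman*)]
\item Almost all of $D$ lies in one set of bounded doubling.
\item Delaying the greedy algorithm shows that $D$ begins with a long progression and is almost invariant under its step.
\item Averaging over Bohr sets shows that the progression fills almost all of $D$.
\end{enumerate}

\subsection{Local independent sets}

Attach independent, identically distributed random variables to the integers. A random set $Y\subseteq\Z$ is \emph{local} if a translation-invariant rule decides whether $u\in Y$ from the variables in $u+F$, for a fixed set $F$ of size $k^{O(1)}$. Its \emph{density} is $\PP(0\in Y)$.

\begin{lemma}\label{local}
A local independent set $Y$ with $\E|Y\cap(-D)|^2=O(1)$ has density at most $(1+o(1))/k$.
\end{lemma}

\begin{proof}
Let $N=|Y\cap(-D)|$, and suppose that $\E N\ge1+\eps$. Choose an integer constant $C\ge\E N$ with $\E\min(N,C)\ge1+\eps/2$. Take $s=\floor{\eps k/(2C^2)}$ independent copies $Y_i$. For a vertex $u$, let $Z_i$ consist of the first $C$ points of $Y_i\cap(u-D)$, or all of them if there are fewer. Then $\E|Z_i\cap Z_j|\le C^2/k$ for $i\ne j$, so $\E|\bigcup Z_i|\ge(1+\eps/4)s$. By bounded differences, $|\bigcup Z_i|<(1+\eps/8)s$ has probability $e^{-\Omega(k)}$. This event shares variables with only $k^{O(1)}$ of its translates, so by the Local Lemma we can avoid it at every $u$ in a given finite interval. Color $\bigcup Y_i$ with $s$ colors and the rest of the interval greedily. This uses at most $k+1-\eps s/8$ colors. By compactness the same bound holds for $\chi(D)$, contrary to \eqref{assume}.
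\end{proof}

\begin{define}
A set $Q=-Q$ containing $0$ is \emph{structured} if $|Q|=\Omega(k)$ and $|2Q|=O(k)$. Two structured sets are \emph{equivalent} if $|Q+Q'|=O(k)$. The \emph{weight} of an equivalence class is the supremum of $\lim|D\cap Q|/k$ over its members.
\end{define}

By Fact \ref{sumsets}, this is an equivalence relation, and each class is closed under sums. If $Q$ and $Q'$ are inequivalent, then
$$\max_x|Q\cap(x+Q')|\le\frac{|2Q||2Q'|}{|Q+Q'|}=o(k).$$
In particular, the weights add up to at most $1$. The next lemma uses the minimum-label trick of Broder \cite{broder}.

\begin{lemma}[Blocks]\label{blocks}
For every structured $Q$ and every $\eta>0$, there is a set $F=rQ$ with $1\le r=O(1)$ and the following property. Give the integers independent uniform labels in $[0,1]$, and let $z(u)$ be the point of $u+F$ with the least label. Then $\PP(z(u)\ne z(u+d))\le\eta$ for all $d\in Q$.
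\end{lemma}

\begin{proof}
By Fact \ref{sumsets}, $3Q\subseteq X+2Q$ with $|X|=O(1)$. Hence $rQ\subseteq(r-2)X+2Q$, and $|rQ|/|Q|$ grows at most polynomially in $r$. So $|(r+1)Q|\le(1+\eta/2)|rQ|$ for some bounded $r$. The probability in question is at most $|F\triangle(F+d)|/|F|\le\eta$.
\end{proof}

We call the fibers of $z$ \emph{blocks}. Two points of a block differ by an element of $2F$.

\subsection{A single class}

\begin{prop}\label{oneclass}
Some class has weight $1$.
\end{prop}

\begin{proof}
Suppose that the largest weight is $w<1$. Put
$$t_0=\frac{1-w}2,\qquad c_0=\frac{t_0^2}{40e^7},\qquad c_1=\Big(\frac{c_0}2\Big)^3,\qquad C=\frac2{c_1t_0}.$$
We will choose $\eta$ small, then $h$ large, and then $\kappa$ small. A quantity is \emph{negligible} if these choices make it as small as we wish.

\textbf{Step 1: Splitting the distances.} Take $Q_1$ in a class of weight $w$ such that $D_1=D\cap Q_1$ has at least $(w-\eta)k$ elements. Let $F$ be given by Lemma \ref{blocks} for $Q_1$ and $\eta$. Next, take finitely many pairwise inequivalent structured sets $Q_1'\supseteq Q_1,Q_2,\ldots,Q_J$ such that the part $R$ of $D$ outside them meets every structured set in at most $\kappa k$ points. By Fact \ref{sumsets}(iii), the energy of $R$ is a negligible multiple of $k^3$.

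Set aside $D_0=(D\cap Q_1')\setminus D_1$, which has at most $2\eta k$ elements. The remaining distances outside $D_1$ split into subsets of $Q_2,\ldots,Q_J$ and single elements of $R$. Each piece has size at most $(\frac12+o(1))k$. Filling one set at a time, we group the pieces into three sets $D_2,D_3,D_4$ obeying the same bound.

Let $H_1=2F$, let $H_i=D_i\cup-D_i$ for $i=2,3,4$, and let $H=\bigcup H_i$. For $i\ne j$ and $2\le\ell\le4h+5$, we claim that
\begin{equation}\label{cycles}
k^{1-\ell}\,\#\{x\in H_i\times H_j\times H^{\ell-2}:x_1+\cdots+x_\ell=0\}\quad\text{is negligible.}
\end{equation}
For $\ell=2$, this holds because $|H_i\cap H_j|\le(2\kappa+o(1))k$. For $\ell\ge3$, the count is at most $\norm{\widehat{1_{H_i}}\widehat{1_{H_j}}}_2|H|^{\ell-5/2}$. Two pieces from inequivalent sets contribute $o(k^{3/2})$ to this norm, by the bound on their intersections. The terms involving $\pm R$ contribute a negligible multiple of $k^{3/2}$, by H\"older's inequality and the bound on the energy.

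\textbf{Step 2: The process.} Form the blocks for $F$, and give them independent uniform \emph{times} in $[0,1]$. Let $t(u)$ be the time of the block of $u$, regarded as a variable attached to $z(u)$. Give every vertex an independent uniform \emph{mark} in $[0,1]$, and let $P$ be the set of vertices with mark at most $C/k$. A vertex $u$ is \emph{active} if either $t(u)\ge t_0$ and $u\in P$, or $t(u)<t_0$ and its mark is at most $1/k$.

Order the vertices lexicographically by $(t(u),u)$. Working in $G(D\setminus D_0)$, we \emph{accept} an active vertex if no earlier neighbor is accepted.

To decide this, we examine the block of the vertex, then the earlier blocks joined to it by an edge between active vertices, and so on. Put $C'=2C(1+C|2F|/k)$. The expected number of chains of $h$ further distinct blocks joined through points of $P$ is at most $C'^h$, and their times decrease with probability $1/h!$. Thus the process is well defined, and the recursion reaches depth $h$ with negligible probability.

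Let $\rho$ be the density of accepted vertices, and let $\rho(t)$ be the probability that $u$ is accepted given $t(u)=t$. For $i\ge2$, let $a_i$ be the probability that $u+H_i$ contains no accepted vertex.

\textbf{Step 3: Separating the four parts.} We claim that for $t\ge t_0$, up to a negligible error,
\begin{equation}\label{product}
\frac{k\rho(t)}C\ge\big(1-|D_1|\rho(t)\big)a_2a_3a_4.
\end{equation}
The left side is the probability, given $t(u)=t$, that no earlier neighbor of $u$ is accepted.

Let $K_i$ be the set of vertices reachable from $u$ by a path in $P\setminus\{u\}$ of at most $2h+2$ steps, the first in $H_i$ and the others in $H$. Call these four sets \emph{separated} if $K_i$ avoids $(u+H_j)\cup(K_j+H)$ whenever $i\ne j$. If the sets are sampled from four independent copies of $P$, a failure of separation gives a solution in \eqref{cycles} whose $\ell-1$ vertices are present with probability at most $(C/k)^{\ell-1}$. So failure has negligible probability.

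Specifying $K_i$ requires its points to lie in $P$ and certain other points of $(u+H_i)\cup(K_i+H)$ to lie outside $P$. A separated quadruple is therefore at least as likely under a single $P$ as under independent copies. Hence the two joint laws differ negligibly.

Outside an event of negligible probability, $K_i$, its marks, and the labels and times on $K_i+F$ decide whether $u+H_i$ contains an accepted vertex of time less than $t$. For $i=1$, these data and the labels and times on $u+F$ decide whether an earlier vertex of $u\pm D_1$ is accepted. For separated sets, the four collections of variables are disjoint, and no point of $K_2\cup K_3\cup K_4$ is in the block of $u$. So the probabilities multiply, up to a negligible error, and the factor for $i\ge2$ is at least $a_i$.

Finally, an earlier vertex of $u\pm D_1$ is either a predecessor in the same block or a vertex of another block. The expected number of accepted ones is at most $|D_1|\rho(t)+2\eta C$. This proves \eqref{product}.

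\textbf{Step 4: The density.} Suppose that $k\rho\le1+c_0/4$. We show that $a_i\ge c_0/2$ for $i\ge2$. If $|D_i|\le k/4$, this follows from $a_i\ge1-2|D_i|\rho$. Otherwise, at most half of the pairs $d,d'\in D_i$ have $d+d'\in D_i$. By \eqref{cycles}, at least $k^2/40$ pairs therefore give nonadjacent vertices $u+d$ and $u-d'$.

With probability at least $t_0^2k^{-2}(1-1/k)^{6k}$, these two vertices are active with times below $t_0$, and no other such vertex is adjacent to them or lies in $u+H_i$. Both are then accepted. These events are disjoint, so $u+H_i$ contains two accepted vertices with probability at least $c_0$. Consequently $a_i\ge1-2|D_i|\rho+c_0\ge c_0/2$.

Now \eqref{product} gives $k\rho(t)(w+t_0/2)\ge1$ for $t\ge t_0$, up to a negligible error. To the same accuracy,
$$k\rho\ge\frac{1-t_0}{1-3t_0/2}\ge1+\frac{t_0}2,$$
contrary to our supposition. Thus $k\rho>1+c_0/4$.

Discard the accepted vertices whose recursion reaches depth $h$, and those with a point of $P$ at a distance in $D_0$. This changes $k\rho$ negligibly and leaves a local independent subset of $P$, which contradicts Lemma \ref{local}.
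\end{proof}

From now on, all structured sets are taken from the class of weight $1$. Any of them can be enlarged to contain all but $\eta k$ elements of $D$, for any constant $\eta>0$. Let $\alpha(X)$ be the size of the largest independent subset of $X$.

\begin{lemma}\label{alpha}
Every structured set has $\alpha=O(1)$.
\end{lemma}

\begin{proof}
Take $Q$ with $|D\setminus Q|\le k/100$. Every structured set is covered by $O(1)$ translates of $2Q$, so it suffices to treat $2Q$. Fix an integer constant $h\ge16|5Q|/k$, and suppose that $I\subseteq2Q$ is independent of size $h$. Make each integer a center with probability $4/(hk)$. For a center $z$ and $x\in I$, keep $z+x$ unless another center $z'$ lies in $z+5Q$, or has a point of $z'+I$ at a distance in $D\setminus Q$ from $z+x$. The kept points are distinct and independent, and their density is at least $\frac4k(1-0.25-0.08)>\frac2k$. The number of them in $-D$ is at most $h$ times a binomial variable of bounded mean. This contradicts Lemma \ref{local}.
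\end{proof}

We can now remove the word ``local'' from Lemma \ref{local}.

\begin{lemma}\label{density}
For every $\eps>0$ there is a structured $Q$ such that, for all $N$, every subset of $[1,N]$ with no difference in $D\cap Q$ has at most $(1+\eps)(N+d_k)/k$ elements.
\end{lemma}

\begin{proof}
Let $\eta$ be small. Apply Lemma \ref{blocks} to a structured set containing all but $\eta k$ elements of $D$, and put $Q=2F$. Suppose that a larger subset exists. Repeating it with period $N+d_k$, translating it at random, and thinning it, we get a stationary random set of density $\rho=(1+\eps)/k$ with no difference in $D\cap Q$. Use an independent copy in each block, and then delete every chosen point that has a chosen neighbor. Such a neighbor lies in another block, and a vertex has on average at most $4\eta k$ neighbors in other blocks. So the result is a local independent set of density at least $\rho(1-4\eta k\rho)\ge(1+\eps/2)/k$. Given the blocks, they contribute independently before the deletion, each with at most $\alpha(Q)=O(1)$ points. Thus the second moment in Lemma \ref{local} is bounded, and we have a contradiction.
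\end{proof}

\begin{cor}\label{domino}
If $x\notin D$ is a positive integer, then $(D\cup-D)+\{-x,0,x\}$ has at least $(2-o(1))k$ positive elements.
\end{cor}

\begin{proof}
Suppose that it has $r$ positive elements. The greedy algorithm gives a set $X$ of density at least $1/(r+2)$ that avoids these differences and the difference $x$. Then $X\cup(X+x)$ is independent, with density at least $2/(r+2)$. Apply Lemma \ref{density}.
\end{proof}

\subsection{Delaying the greedy algorithm}

Define
$$f(x)=\frac{|A\setminus(A+x)|}k,\qquad A_\tau=A\cap[0,d_{\lceil\tau k\rceil}].$$
The function $f$ is even and subadditive. By Lemma \ref{density}, the translates of $A$ by the points of a greedy independent set almost tile the integers. Delaying one point by $d$ opens a hole of size $f(d)k$. Later translates must fill it, and delaying one of those creates more overlap than Lemma \ref{density} allows.

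\begin{lemma}\label{delay}
For every structured $Q$ and every $\gamma>0$, there is a $\tau>0$ such that $f(d)<\gamma$ for all but $o(k)$ elements $d\in A_\tau\cap Q$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(\tau)=\{d\in A_\tau\cap Q:f(d)\ge\gamma\}$ has size $\Omega(k)$ for every $\tau>0$. Take $Q_0\supseteq Q$ with $|D\setminus Q_0|\le\gamma k/2$. For $d\in\Delta(\tau)$, the set
$$E_d=\{y\notin A:y+d\in A\cap Q_0\}\subseteq2Q_0$$
has at least $\gamma k/2$ elements. Fix a constant $0<c\le\gamma^2k/(8|2Q_0|)$. Using Lemma \ref{alpha}, take $Q_1\supseteq Q_0$ with $\alpha(Q_0)|D\setminus Q_1|\le ck/20$, and put $\kappa=c/(40\alpha(2Q_1))$.

Let $J=\lceil2/c\rceil$. Choose positive constants $\tau_1=\kappa/2$ and $\tau_{i+1}\le c\kappa|\Delta(\tau_i)|/(1000k)$ for $i<J$. Let $g_i$ be the average of $1_{E_d}$ over $d\in\Delta(\tau_i)$. By Cauchy--Schwarz, $\norm{\sum g_i}_2^2\ge2cJ^2k$, while $\sum\norm{g_i}_2^2\le cJ^2k$. So $\langle g_i,g_j\rangle\ge ck$ for some $i<j$. Put $\tau'=\tau_i$, $\tau=\tau_j$, and $\Delta'=\Delta(\tau')$. Then there is a set $\Delta\subseteq\Delta(\tau)$ of size $\Omega(k)$ such that
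\begin{equation}\label{detect}
\frac1{|\Delta'|}\sum_{d'\in\Delta'}|E_d\cap E_{d'}|\ge\frac{ck}2\quad\text{for all }d\in\Delta,\qquad\text{and}\qquad\tau\le\frac{c\kappa|\Delta'|}{1000k}.
\end{equation}

Let $N=k^2d_k$. We build a set $B$ and a covered set $C$, both initially empty. At any moment, write $\ov(x)=|(x+A)\cap C|$. Scan $v=1,\ldots,N$. Whenever $v\notin C$, add a point $b$ to $B$ by the first of the following moves that applies.
\begin{itemize}
\item \emph{Test.} If some $b\in v+\Delta'$ has $b\notin C$ and $\ov(b)\ge\kappa k$, choose it. Add $(b+A)\cup(b-A_{\tau'})$ to $C$.
\item \emph{Delay.} If $\ov(v)<|\Delta|$ and no earlier delay was made while scanning a point of $v+3Q_1$, choose $b\in(v+\Delta)\setminus C$. Add $(b+A)\cup(b-A_\tau)$ to $C$.
\item \emph{Plain move.} Choose $b=v$. Add $b+A$ to $C$.
\end{itemize}
Each move covers $v$, the point $b$, and all neighbors of $b$ to the right of $v$. Hence $B$ is independent, and at the end $C\supseteq[1,N]$.

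Let $n_t$ and $n_d$ count the tests and the delays. Let $\Sigma$ be the sum of the numbers $\ov(b)$, each evaluated just before $b$ is chosen. Counting $C$ and applying Lemma \ref{density} to $B$, we get
$$\Sigma\le(\tau'n_t+\tau n_d)k+o(N).$$
Since $\Sigma\ge\kappa kn_t\ge2\tau'kn_t$, it follows that $\Sigma\le2\tau kn_d+o(N)$.

There are at least $N/(2k+2)$ moves. Only $O(n_d)+o(N/k)$ of them are tests or have $\ov(b)\ge|\Delta|$, and there are at most $\alpha(3Q_1)n_d$ other plain moves. Thus $n_d=\Omega(N/k)$, and so $\Sigma\le3\tau kn_d$. Call a move \emph{exceptional} if $\ov(b)\ge\kappa|\Delta'|$; this includes all tests. By \eqref{detect}, there are at most $3cn_d/1000$ exceptional moves. Let $Z$ be the union of the sets they add to $C$ and of the sets $b-A_\tau$ added by delays. Then
\begin{equation}\label{small}
|Z|\le ckn_d/100.
\end{equation}

Consider a delay $b=v+d$ with $v\le N-d_k$; this omits only $o(n_d)$ delays. Its \emph{hole} is
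$$X=b+E_d\subseteq v+(A\cap Q_0).$$
The hole is disjoint from $b+A$. By the spacing rule for delays, it is also disjoint from all other holes, and from $b'+Q_1$ for every other delayed point $b'$. Give $x\in X$ a weight equal to the proportion of $d'\in\Delta'$ with $x+d'\in b+A$. By \eqref{detect}, the total weight is at least $ck/2$. Every point of $X$ is eventually covered, and a point of $X\setminus Z$ is of one of three kinds.
\begin{itemize}
\item It was covered before the delay. There are at most $\ov(v)\le\tau k+1$ such points.
\item It lies in $B+(D\setminus Q_1)$. There are at most $\alpha(Q_0)|D\setminus Q_1|\le ck/20$ such points.
\item It lies in $b'+(A\cap Q_1)$ for a later plain move $b'$ that is not exceptional. There are at most $\alpha(2Q_1)$ such $b'$. The weight of $X\cap(b'+A)$ is at most the average of $\ov(b'+d')$ over $d'\in\Delta'$, just before that move. Fewer than $\kappa|\Delta'|$ of the points $b'+d'$ were then covered, and the others had $\ov(b'+d')<\kappa k$, since no test was made. So this weight is at most $2\kappa k+1$, and the total for this kind is at most $ck/20+O(1)$.
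\end{itemize}
Therefore $|X\cap Z|\ge ck/4$ for every hole, which contradicts \eqref{small}.
\end{proof}

\begin{prop}\label{start}
There are a positive integer $a$ and a constant $0<\lambda\le1$ such that $ia\in D$ for $1\le i\le\lambda k$. Moreover, for every $\eta>0$ and every structured $Q$, all sufficiently small constants $\xi>0$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item We have $f(ia)\le\eta$ for $|i|\le\xi k$.
\item All but $o(k)$ elements of $D\cap Q\cap[1,\xi ka]$ are multiples of $a$.
\item We have $|D\cap[1,\xi ka]|\le\eta k$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $Q_0$ with $|D\setminus Q_0|\le k/100$. If $x>0$ and $f(x)\le0.05$, then $x\in2Q_0$, since $A\cap Q_0$ meets its translate by $x$. Also $x\in D$, since the set in Corollary \ref{domino} has at most $k+2f(x)k+O(1)$ positive elements.

For $\gamma\le0.01$, take $\tau=\tau(\gamma)\le\gamma$ from Lemma \ref{delay} for $6Q_0$, with $\tau(\gamma)\le\tau(0.01)$. Put $L_\gamma=d_{\lceil\tau k\rceil}/2$. Half of $A_\tau$ lies in a structured set. Hence some $\Omega(k)$ points lie both in a translate of $2Q_0$ and in an interval of length $L_\gamma$. By Lemma \ref{alpha}, one of them has $\Omega(k)$ neighbors among the others. So $D\cap4Q_0\cap[1,L_\gamma]$ has size $\Omega(k)$. By Lemma \ref{delay}, so does its subset $\Delta_\gamma$ on which $f<\gamma$.

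Suppose that $0\le x\le L_\gamma$ and $f(x)\le0.04$. By the first paragraph, $x+\Delta_\gamma\subseteq A_\tau\cap6Q_0$. Some element of this set has $f<\gamma$, and therefore
\begin{equation}\label{improve}
f(x)<2\gamma.
\end{equation}
With $\gamma=0.01$, this shows that $P=\{0\le x\le L_{0.01}:f(x)\le0.04\}$ is closed under nonnegative differences. Thus $P=\{0,a,\ldots,\ell a\}\subseteq A$ for some $a$ and $\ell$. Since $P$ contains every $\Delta_\gamma$, we have $\ell=\Omega(k)$ and $L_\gamma=\Omega(ka)$ for each $\gamma$. This gives (iii), and (i) follows from \eqref{improve}. For (ii), Lemma \ref{delay} and (iii) show that all but $o(k)$ of the elements in question lie in $P$.
\end{proof}

\subsection{Completing the progression}

Fix a positive integer constant $B$. For a positive integer $d$, let $b_d$ be the denominator of $Bd/a$, and put
$$y_d=\frac{b_dd}{ak}.$$
Let $\nu$ be the limit of the distributions of $y_d$, $d\in D$, on the compact space $[0,\infty]$. By Proposition \ref{start}, $\nu$ dominates Lebesgue measure on $[0,\lambda]$. For a continuous $g\ge0$ on $(0,\infty)$, define the Riemann sums
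$$S_g(y)=\frac1y\sum_{m\ge1}g\Big(\frac my\Big),\qquad S_g(0)=0,\qquad S_g(\infty)=\int_0^\infty g.$$
If $g$ has compact support, then $S_g$ is continuous on $[0,\infty]$.

\begin{lemma}\label{riemann}
For every continuous $g\ge0$ of compact support in $(0,\infty)$,
$$\int S_g\,d\nu\ \ge\ \int_0^\infty\floor{\omega}g(\omega)\frac{d\omega}\omega\ =\ \int_0^1S_g(y)\,dy.$$
\end{lemma}

\begin{proof}
The equality follows by substituting $\omega=m/y$ in each term. Let $g$ be supported in $[1/R,R]$. For $\omega>0$ and a uniformly random $j\in\Z/a\Z$, put
$$\theta=\frac{\omega/k+Bj}a.$$
Call an integer $d$ a \emph{hit} if $\theta d\in(-\omega/k,0]$ modulo $1$. With $x=d/a>0$ and $b=b_d$, the number $Bjd/a$ is uniform on $\frac1b\Z/\Z$. Hence
\begin{equation}\label{hit}
\int\PP(d\text{ is a hit})\,g(\omega)\frac{d\omega}\omega=\frac1b\sum_{m\ge1}\int_{mk/(b(x+1))}^{mk/(bx)}g(\omega)\frac{d\omega}\omega=\frac{S_g(y_d)+o(1)}k.
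\end{equation}
The last step is uniform when $x/k$ is bounded below by a positive constant, since only $O(y_d)$ terms are nonzero. It is also uniform over all positive multiples of $a$, since for these all terms vanish if $x<k/(2R)$. Applying \eqref{hit} to a larger $g$, we see that each such $d$ is a hit for a set of pairs $(\omega,j)$, with $\omega\in[1/R,R]$, of measure $O_R(1/k)$.

Let $\eps>0$ be small and put $\eta=(\eps/8)^2$. Take $Q$ from Lemma \ref{density} for $\eps/(2R)$, enlarged so that $|D\setminus Q|\le\eta k$. Take $\xi<1/R$ from Proposition \ref{start}, and put $T=\floor{\xi k/4}$. Obtain $D'$ from $D\cap Q$ by deleting the $o(k)$ elements up to $\xi ka$ that are not multiples of $a$. For $|i|\le T$, let $N_i$ be the number of hits in $D'-ia$. Equivalently, $N_i$ counts the $d\in D'$ with $\theta d\in((i-1)\omega/k,i\omega/k]$.

The nonpositive elements of $D'-ia$ are small multiples of $a$, and among them only $0$ can be a hit. By Proposition \ref{start}(i), at most $3\eta k$ of its positive elements lie outside $D'$, and \eqref{hit} applies to them. So by Markov's inequality, outside a set of pairs $(\omega,j)$ of measure $O_R(\eps)$,
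\begin{equation}\label{windows}
\sum_{|i|\le T}\max(N_i-N_0-1,0)\le\frac{\eps T}8.
\end{equation}

Suppose that \eqref{windows} holds and that $N_0+1\le\omega-\eps$. For real $\phi$, consider the Bohr set
$$Y=\{u\in\Z:\theta u+\phi\in[0,T\omega/k)\bmod1\}.$$
For $u\in Y$, the $d\in D'$ with $u-d\in Y$ are counted by $T+1$ consecutive numbers $N_i$. So $u$ has at most $(\omega-3\eps/4)T-1$ predecessors in $Y$ in the graph $G(D\cap Q)$. For any $N$, choose $\phi$ so that $|Y\cap[1,N]|\ge NT\omega/k$, and color this set greedily. Its largest color class has at least
$$\frac\omega{\omega-3\eps/4}\cdot\frac Nk\ge\Big(1+\frac{3\eps}{4R}\Big)\frac Nk$$
points. For large $N$, this contradicts the choice of $Q$.

Since $N_0$ is an integer, we conclude that $N_0\ge\floor\omega$ outside a set of measure $O_R(\eps)$. Sum \eqref{hit} over $D'\subseteq D$, pass to the limit, and let $\eps\to0$.
\end{proof}

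\begin{proof}[Proof of Theorem \ref{stability}]
By Lemma \ref{riemann}, the difference $\int S_g\,d\nu-\int_0^1S_g$ equals $\int g\,d\mu$ for a nonnegative Radon measure $\mu$ on $(0,\infty)$. By monotone convergence, this persists for every continuous $g\ge0$ with $\int_0^1S_g<\infty$. We claim that $\mu=0$.

Write $\sinc z=\sin(\pi z)/(\pi z)$ and $\Lambda(y)=\max(1-|y|/\lambda,0)$. The function
$$g(\omega)=\lambda\sinc^2(\lambda\omega/2)-\lambda\sinc^2(\lambda\omega)=\lambda\sinc^2(\lambda\omega/2)\sin^2(\pi\lambda\omega/2)$$
is even and nonnegative, vanishes at $0$, and has Fourier transform $2\Lambda(2y)-\Lambda(y)$. Poisson summation gives
$$S_g(y)=\frac12+\sum_{h\ge1}(-1)^h\Lambda(hy)\le\frac12,$$
with equality for $y\ge\lambda$. As $\nu$ is a probability measure dominating Lebesgue measure on $[0,\lambda]$,
$$\int S_g\,d\nu\le\int_0^\lambda S_g+\frac{1-\lambda}2=\int_0^1S_g.$$
So $\mu$ is supported on the zeros of $g$, which are the multiples of $2/\lambda$. The same holds with $\lambda/\sqrt2$ in place of $\lambda$, and thus $\mu=0$.

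Taking $g$ positive exactly on $(0,1)$, we see that $\nu$ is supported on $[0,1]$. Taking $g(\omega)=\omega^{-2}$, for which $S_g(y)=\zeta(2)y$, we see that $\nu$ has mean $1/2$.

Both conclusions hold for every $B$. Passing from $B=1$ to a given $B\ge2$ increases no $y_d$, and it divides $y_d$ by $B$ when $d/a$ has denominator $B$. The mean does not change. Hence, for every $\xi>0$, only $o(k)$ such $d\in D$ exceed $\xi ka$. By Proposition \ref{start}(iii), there are only $o(k)$ of them in all.

Furthermore, all but $o(k)$ of the $d\in D$ for which $d/a$ has denominator greater than $B$ satisfy $d\le2ka/B$. By Proposition \ref{start}(iii), their proportion tends to $0$ as $B\to\infty$. It follows that all but $o(k)$ elements of $D$ lie in $\{a,2a,\ldots,ka\}$.

Finally, suppose that $ra\notin D$ for some $1\le r\le\lceil(1-\sigma)k\rceil$. The set in Corollary \ref{domino}, with $x=ra$, then has at most $k+r+o(k)\le(2-\sigma+o(1))k$ positive elements, which is impossible. So $D$ contains the required progression, contrary to the choice of the sequence.
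\end{proof}

\section{Concluding remarks}

\subsection{The remaining values of $k$}

Theorem \ref{transfer} holds for every $k$. A counterexample to Conjecture \ref{flowconj} must therefore have a set of values $D$ that both violates the Lonely Runner Conjecture and satisfies $\chi(D)\ge|D|$. We have shown that the size of such a set is bounded. Section \ref{sec:chi} argues by compactness, so it gives no numerical bound.

\subsection{Future work}

We close with three questions.
\begin{enumerate}
\item Does the Lonely Runner Conjecture hold for every $D$ with $\chi(D)\ge|D|$? This would prove Conjecture \ref{flowconj} for all $k$.
\item Can $\eps$ be taken proportional to $\sigma$ in Theorem \ref{stability}?
\item For which sets of $k$ values is there a totally unimodular matrix that has a flow with these values but no nowhere-zero $k$-flow?
\end{enumerate}

\end{document}
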